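\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Hyp}[Thm]{Hypotheses}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\newenvironment{enuma}{\begin{enumerate}[{\rm(a)}]}{\end{enumerate}}
\newenvironment{enumi}{\begin{enumerate}[{\rm(i)}]}{\end{enumerate}}

\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\scrj}{\mathscr{J}}
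\newcommand{\NN}{\mathfrak{N}}
\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\sylp}[1]{\mathrm{Syl}_p(#1)}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1: }}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ker}{Ker}

\title{Normalizers of arbitrary saturated fusion subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for an arbitrary saturated
subsystem of a saturated fusion system to have a normalizer. A fully
normalized subsystem has one exactly when it has a largest extension of
$p$-power index and a certain outer automorphism group of that extension is
$p$-nilpotent. Oliver constructed normalizers of products of components,
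and Henke those of subnormal subsystems, in both cases assuming full
normalization. For families of products of components, we replace that
assumption by a condition on a permutation group which is both necessary
and sufficient.
\end{abstract}

\maketitle

Saturated fusion systems, introduced by Puig, are categories that model the
conjugation maps between the subgroups of a Sylow $p$-subgroup of a finite
group. They have a good theory of normal subsystems, due mostly to
Aschbacher, but normalizers are hard to construct. When $\cale\le\calf$ are
saturated fusion systems over finite $p$-groups $T\le S$, a
\emph{normalizer} of $\cale$ in $\calf$ means here a largest member of the
set of saturated subsystems of $\calf$ in which $\cale$ is normal.

Puig constructed normalizers of $p$-subgroups, and Aschbacher \cite[\S2.1]{A2}
the normalizer of a component. Oliver \cite[Theorem A]{O1} constructed the
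normalizer of any central product of components, as well as the largest
subsystem that normalizes each factor. Using regular localities, Henke
\cite{H2} then constructed the normalizer of any subnormal subsystem. Each
of these theorems assumes that the object being normalized is fully
normalized in $\calf$.

In this paper we allow $\cale$ to be any saturated subsystem. A normalizer
then need not exist, and we determine when it does. In order to treat
simultaneous normalizers as well, we fix a group $K$ with
$\Aut_\cale(T)\le K\le\Aut(\cale)$, where $\Aut(\cale)$ is the group of
automorphisms of $T$ that preserve $\cale$. Set
\[ \NN^K(\cale)=\{\cald\le\calf \mid \cald \text{ is saturated, }
\cale\nsg\cald,\ \Aut_\cald(T)\le K\}. \]
A \emph{$K$-normalizer} of $\cale$ is a largest member of this set. For
$K=\Aut(\cale)$, this is the same as a normalizer. A \emph{$p$-extension}
of $\cale$ is a member $\calp$ of $\NN^K(\cale)$ with
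$O^p(\calp)=O^p(\cale)$. For $T\le Q\le S$, set
\[ A^K(Q)=\{\alpha\in\Aut_\calf(Q)\mid \alpha(T)=T,\ \alpha|_T\in K\}. \]

\begin{Th}\label{ThA}
Let $\cale\le\calf$ be saturated fusion systems over finite $p$-groups
$T\le S$, let $\Aut_\cale(T)\le K\le\Aut(\cale)$, and assume that $T$ is
fully $K$-normalized in $\calf$. Then $\cale$ has a $K$-normalizer in
$\calf$ if and only if
\begin{enumi}
\item $\cale$ has a largest $p$-extension $\calp$, over $R\le S$ say; and
\item the finite group $A^K(R)/\Inn(R)$ has a normal $p$-complement.
\end{enumi}
In that case, the $K$-normalizer is the fusion system over $R$ generated by
$\calp$ and the groups $O^p(A^K(Q))$ for $T\le Q\le R$.
\end{Th}

Every pair $(\cale,K)$ is $\calf$-conjugate to one for which $T$ is fully
$K$-normalized. Theorem \ref{t:general} gives a criterion without even this
assumption; there, (ii) is replaced by the saturation of an explicit fusion
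system in which $T$ is normal.

When $\cale$ is subnormal, (i) holds by a product theorem of Henke, and the
group in (ii) has order prime to $p$. In general, neither condition is
automatic: even with $T\nsg S$, condition (i) can fail, and (ii) can fail
while (i) holds. Also, a normalizer can exist and be strictly smaller than
the subsystem given by Henke's formula for the subnormal case. See Examples
\ref{x:i} and \ref{x:ii}. Condition (i) is a condition on subsystems, and we
do not reduce it to one on automorphism groups.

For components, we find the exact hypothesis under which the normalizers in
Oliver's theorem exist.

\begin{Th}\label{ThB}
Let $\calf$ be a saturated fusion system over $S$, with components
$\calc_1,\dots,\calc_k$ over $T_1,\dots,T_k$. Let $G\le\Sigma_k$ be the
group of permutations of the components induced by
$\Aut_\calf(T_1\cdots T_k)$, and let $U\le G$ be the subgroup induced by
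$S$. Let $\scrj$ be any nonempty set of nonempty subsets of
$\{1,\dots,k\}$, and set
\[ H=\{\sigma\in G\mid \sigma(I)=I \text{ for all } I\in\scrj\}. \]
For $I\in\scrj$, let $\calc_I$ be the central product of the $\calc_i$ for
$i\in I$. Then there is a largest saturated subsystem of $\calf$ in which
every $\calc_I$ $(I\in\scrj)$ is normal if and only if
\[ U\cap O^p(H)\in\sylp{O^p(H)}. \]
\end{Th}

The two normalizers in \cite[Theorem A]{O1} correspond to $\scrj=\{J\}$ and
to $\scrj=\{\{j\}\mid j\in J\}$. The hypothesis made there implies that
$U\cap N_G(J)\in\sylp{N_G(J)}$, and this is strictly stronger than our
condition (Example \ref{x:wreath}). Theorem \ref{ThB} also covers the
families of disjoint sets raised in the last paragraph of \cite{O1}.

The main tool is a converse to the Frattini argument. Aschbacher showed that
if $\cale\nsg\cald$, then $\cald$ is generated by a $p$-extension of $\cale$
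together with $N_\cald(T)$. We show in Theorem \ref{t:glue} that any
compatible pair of this kind generates a saturated fusion system in which
$\cale$ is normal. Related products are studied in \cite{PRS} and
\cite{H3}, but there the normal subsystem is given in advance inside a
saturated fusion system. Our proof needs no ambient fusion system and no
linking systems.

Section 1 collects the background we need. In Section 2 we prove the
converse to the Frattini argument. In Section 3 we use it to describe all of
$\NN^K(\cale)$ and to prove Theorem \ref{ThA}, and we give a similar
criterion for centralizers. Section 4 deals with subnormal subsystems and
components.

\bigskip

\noindent\textbf{Notation: } Maps are composed from right to left, and
$c_x(g)=xgx^{-1}$. If $\cale$ is a fusion system over $T$ and $\varphi$ is an
injective homomorphism defined on $T$, then ${}^\varphi\cale$ is the fusion
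system over $\varphi(T)$ obtained by transporting $\cale$ along $\varphi$. A
\emph{$p'$-automorphism} is an automorphism of order prime to $p$. All groups
are finite.

\section{Background on fusion systems and products}

We follow the terminology of \cite[Part I]{AKO}. Let $\calf$ be a fusion
system over $S$. A subgroup $P\le S$ is \emph{fully automized} if
$\Aut_S(P)\in\sylp{\Aut_\calf(P)}$. It is \emph{receptive} if every
$\varphi\in\Iso_\calf(P',P)$ extends in $\calf$ to
\[ N_\varphi=\{x\in N_S(P')\mid \varphi c_x\varphi^{-1}\in\Aut_S(P)\}. \]
The system $\calf$ is \emph{saturated} if every subgroup is
$\calf$-conjugate to one with both properties, and then every fully
normalized subgroup has both. For a subgroup $T\nsg S$, we write $T\nsg\calf$
if every morphism in $\calf$ with domain $P$ extends in $\calf$ to a morphism
on $PT$ that normalizes $T$.

A saturated subsystem $\cale$ over $T$ is \emph{normal} in a saturated system
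$\calf$ if $T$ is strongly closed in $\calf$ and the following hold:
\begin{itemize}
\item (invariance) $\Aut_\calf(T)\le\Aut(\cale)$;
\item (Frattini) each morphism in $\calf$ between subgroups of $T$ is a
morphism in $\cale$ followed by an element of $\Aut_\calf(T)$;
\item (extension) each $\alpha\in\Aut_\cale(T)$ extends to some
$\bar\alpha\in\Aut_\calf(TC_S(T))$ with $[C_S(T),\bar\alpha]\le Z(T)$.
\end{itemize}
If the extension condition is omitted, $\cale$ is \emph{weakly normal}.

The hyperfocal subgroup $\hyp(\calf)$ is generated by the elements
$x^{-1}\alpha(x)$, where $x\in P\le S$ and $\alpha\in\Aut_\calf(P)$ is a
$p'$-automorphism. For any fusion system $\calf$ over $S$ and any $R\le S$, we
define a fusion subsystem over $R$ by
\[ \calf^\flat_R=\gen{\Inn(R),\ O^p(\Aut_\calf(Q)) \mid Q\le R}. \]

\begin{Prop}[{\cite[Theorem I.7.4]{AKO}}]\label{p:index}
If $\calf$ is saturated over $S$ and $\hyp(\calf)\le R\le S$, then
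$\calf^\flat_R$ is saturated. In particular, this holds for
$O^p(\calf)=\calf^\flat_{\hyp(\calf)}$.
\end{Prop}

In this situation $\hyp(\calf^\flat_R)=\hyp(\calf)$, since
$[P,\alpha]=[[P,\alpha],\alpha]$ for each $p'$-automorphism $\alpha$ of a
$p$-group $P$. Hence $O^p(\calf^\flat_R)=O^p(\calf)$.

\begin{Prop}[Aschbacher]\label{p:product}
Let $\cale\nsg\cald$ be saturated fusion systems over $T\nsg R$.
\begin{enuma}
\item For each $T\le Q\le R$, there is a unique saturated subsystem
$(\cale Q)_\cald\le\cald$ over $Q$ with $O^p((\cale Q)_\cald)=O^p(\cale)$.
Moreover, $\cale\nsg(\cale Q)_\cald$.
\item $\cald=\gen{(\cale R)_\cald,\,N_\cald(T)}$.
\end{enuma}
\end{Prop}

\begin{proof}
For (a), see \cite[Chapter 8]{A1}, \cite[Theorem 1]{H1}, and
\cite[Lemma 2.33]{CH}. Part (b) is \cite[1.3.2]{A2}. Both are also stated
in this form in \cite[\S2]{H2}.
\end{proof}

When $\cale\nsg\calp$ are over $T\nsg R$ and $O^p(\calp)=O^p(\cale)$, we write
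$\calp_Q=(\cale Q)_\calp$ for $T\le Q\le R$. By uniqueness,
\begin{equation}\label{e:PQ}
\calp_Q=\calp^\flat_Q,\qquad \calp_T=\cale,\qquad \calp_R=\calp,\qquad
(\calp_Q)_X=\calp_X \ \text{ for } T\le X\le Q.
\end{equation}

For $T\le S$ and $K\le\Aut(T)$, set
$N_S^K(T)=\{x\in N_S(T)\mid c_x|_T\in K\}$. Puig's $K$-normalizer
$N_\calf^K(T)$ is the fusion system over $N_S^K(T)$ whose morphisms with
domain $P$ are those that extend in $\calf$ to $PT$, with restriction to $T$
lying in $K$. The subgroup $T$ is \emph{fully $K$-normalized} if
$|N_S^K(T)|\ge|N_S^{\varphi K\varphi^{-1}}(\varphi(T))|$ for all
$\varphi\in\Hom_\calf(T,S)$.

\begin{Prop}[{\cite[Proposition I.5.2 and Theorem I.5.5]{AKO}}]\label{p:puig}
Let $\calf$ be saturated over $S$, let $T\le S$, and let
$\Inn(T)\le K\le\Aut(T)$.
\begin{enuma}
\item If $T$ is fully $K$-normalized, then $N_\calf^K(T)$ is saturated.
\item There is $\iota\in\Hom_\calf(N_S^K(T),S)$ such that $\iota(T)$ is fully
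$\iota K\iota^{-1}$-normalized.
\end{enuma}
\end{Prop}

\begin{Lem}\label{l:flat}
Let $\caln$ be a fusion system over $S$, and let $R\le S$.
\begin{enuma}
\item Every saturated subsystem of $\caln$ over a subgroup of $R$ is
contained in $\caln^\flat_R$. There is a largest such subsystem if and only if
$\caln^\flat_R$ is saturated.
\item If $T\le R$ and $T\nsg\caln$, then $\caln^\flat_R$ is generated by
$\Inn(R)$ and the groups $O^p(\Aut_\caln(Q))$ for $T\le Q\le R$. In
particular, $T\nsg\caln^\flat_R$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a) } If $\calm$ is saturated over $X$ and $P$ is fully normalized in
$\calm$, then $\Aut_\calm(P)=O^p(\Aut_\calm(P))\Aut_X(P)$. So
$\calm=\calm^\flat_X$ by Alperin's fusion theorem, which gives the first
statement. The saturated subsystems $\calf_R(R)$ and
$\calf_Q(Q\rtimes\gen\alpha)$, for $Q\le R$ and $p'$-automorphisms
$\alpha\in\Aut_\caln(Q)$, generate $\caln^\flat_R$. This gives the second.

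\smallskip\noindent\textbf{(b) } A $p'$-automorphism of $Q$ in $\caln$ extends
to an automorphism of $QT$ in $\caln$. A suitable power of the extension is a
$p'$-automorphism with the same restriction to $Q$.
\end{proof}

The next lemma is Puig's theorem on quotients by strongly closed subgroups
(see \cite[Chapter 5]{Cr2}). We include the short proof.

\begin{Lem}\label{l:quot}
Let $\caln$ be saturated over $S$, and let $W$ be strongly closed in $\caln$.
For each $\varphi\in\Hom_\caln(P,S)$, there is $\psi\in\Hom_\caln(PW,S)$ such
that $\psi(x)\in\varphi(x)W$ for all $x\in P$.
\end{Lem}

\begin{proof}
The conclusion passes to composites and restrictions, and is clear if
$W\le P$. We use downward induction on $|P\cap W|$. By Alperin's fusion
theorem, we can assume that $P$ is fully normalized, that
$\varphi\in\Aut_\caln(P)$, and that $W\nleq P$.

Set $B=\{\beta\in\Aut_\caln(P)\mid[P,\beta]\le W\}\nsg\Aut_\caln(P)$. The group
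$B\cap\Aut_S(P)$ is a Sylow $p$-subgroup of $B$, and it contains $\Aut_W(P)$.
By the Frattini argument, $\varphi=\beta\gamma$, where $\beta\in B$ and
$\gamma$ normalizes $B\cap\Aut_S(P)$. The conclusion holds for $\beta$, with
$\psi$ the inclusion. Since $P$ is receptive, $\gamma$ extends to $PN_W(P)$.
As $N_W(P)>P\cap W$, the conclusion holds for $\gamma$ by induction.
\end{proof}

We end the section by showing that in two situations, the saturation of
$\caln^\flat_R$ is decided by a single automorphism group.

\begin{Prop}\label{p:sylow}
Let $\caln$ be saturated over $S$, let $W$ be strongly closed in $\caln$, and
let $W\le R\le S$. Assume either that $R=W$ or that $C_S(W)\le R$. Then
$\caln^\flat_R$ is saturated if and only if $\Aut_R(W)$ contains a Sylow
$p$-subgroup of $O^p(\Aut_\caln(W))$.
\end{Prop}

\begin{proof}
Set $\Gamma=O^p(\Aut_\caln(W))$. If $\caln^\flat_R$ is saturated, then
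$\Aut_R(W)$ is a Sylow $p$-subgroup of $\Aut_{\caln^\flat_R}(W)$, since
$W\nsg R$. The latter group contains $\Gamma$ as a normal subgroup, so
$\Aut_R(W)\cap\Gamma\in\sylp\Gamma$.

Conversely, assume that $\Aut_R(W)$ contains a Sylow $p$-subgroup of $\Gamma$.
Then $\Aut_S(W)\cap\Gamma\le\Aut_R(W)$. Set $R^+=RC_S(W)$.

\step1 We show that $\hyp(\caln)\le R^+$. Let $\alpha\in\Aut_\caln(P)$ be a
$p'$-automorphism. By Lemma \ref{l:quot}, there is $\psi\in\Aut_\caln(PW)$ that
induces the same automorphism of $PW/W$ as $\alpha$. After replacing $\psi$ by
a suitable power, we can assume it is a $p'$-automorphism, so that
$\psi|_W\in\Gamma$. For $x\in P$, the element $x^{-1}\psi(x)$ acts on $W$ as
\[ c_x^{-1}\psi c_x\psi^{-1}\in\Aut_S(W)\cap\Gamma\le\Aut_R(W), \]
and hence lies in $R^+$. Thus $x^{-1}\alpha(x)\in x^{-1}\psi(x)W\subseteq R^+$.

\step2 By Step 1 and Proposition \ref{p:index}, the system
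$\caln^+=\caln^\flat_{R^+}$ is saturated. If $C_S(W)\le R$, then $R^+=R$ and we
are done.

Assume now that $R=W$. Let $\calm$ be the full subcategory of $\caln^+$ whose
objects are the subgroups of $R$. We check that $\calm$ is saturated (compare
\cite[Lemma 1.10]{O2}). Since $R$ is strongly closed, each subgroup of $R$ is
$\calm$-conjugate to some $P$ that is fully normalized in $\caln^+$. Since
$R^+=RC_S(R)$, we have $\Aut_R(P)=\Aut_{R^+}(P)$, so $P$ is fully automized in
$\calm$. It is receptive in $\calm$ because it is receptive in $\caln^+$ and
$R$ is strongly closed. So $\calm$ is saturated. It contains $\caln^\flat_R$,
and hence equals $\caln^\flat_R$ by Lemma \ref{l:flat}(a).
\end{proof}

\section{Fusion systems with a given normal subsystem}

In this section we prove the converse to Proposition \ref{p:product}(b). No
ambient fusion system is involved.

\begin{Hyp}\label{h:glue}
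Let $T\nsg R$ be $p$-groups, and let $\cale$, $\calp$, and $\caln$ be saturated
fusion systems over $T$, $R$, and $R$, respectively. Assume that
\begin{enumi}
\item $\cale\nsg\calp$ and $O^p(\calp)=O^p(\cale)$;
\item $T\nsg\caln$; and
\item ${}^\nu(\calp_Q)=\calp_{\nu(Q)}$ for all $T\le Q\le R$ and all
$\nu\in\Hom_\caln(Q,R)$.
\end{enumi}
\end{Hyp}

\begin{Not}\label{n:glue}
Assume Hypotheses \ref{h:glue}. Let $\cald=\gen{\calp,\caln}$ be the fusion
system over $R$ generated by $\calp$ and $\caln$. Let $\calo$ be the groupoid
whose objects are the subgroups of $R$, and whose isomorphisms are the
composites of restrictions of $p'$-automorphisms in $\calp$. Write $[P]$ for
the set of subgroups isomorphic to $P$ in $\calo$.
\end{Not}

The factorization in part (c) of the next lemma is modelled on the one which
Henke gives in \cite[\S2]{H2} for a normal subsystem of a saturated fusion
system.

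\begin{Lem}\label{l:glue}
Assume Hypotheses \ref{h:glue} and Notation \ref{n:glue}.
\begin{enuma}
\item If $\varepsilon\in\Iso_\calo(P,P')$, then $\varepsilon(x)\in xT$ for all
$x\in P$. Hence $PT=P'T$. Also, $\varepsilon$ is a morphism in $\calp_{PT}$.
\item If $\varepsilon\in\Iso_\calo(P,P')$ and $\nu\in\Hom_\caln(PT,R)$, then
$\nu\varepsilon\nu^{-1}\in\Iso_\calo(\nu(P),\nu(P'))$.
\item Each isomorphism in $\cald$ with domain $P$ has the form
$\varepsilon\circ\nu|_P$, where $\nu\in\Hom_\caln(PT,R)$ and $\varepsilon$ is in
$\calo$. Each isomorphism in $\calp$ has the form $c_r\circ\varepsilon$, where
$r\in R$ and $\varepsilon$ is in $\calo$.
\item $\Aut_\calo(P)\nsg\Aut_\cald(P)$ for each $P\le R$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a,b) } It suffices to treat the case $\varepsilon=\alpha|_P$, where
$\alpha\in\Aut_\calp(X)$ is a $p'$-automorphism and $P\le X$. Set $Q=PT$. We have
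$[X,\alpha]\le\hyp(\calp)=\hyp(\cale)\le T$. So $\varepsilon(x)\in xT$ for
$x\in P$, and $\alpha$ restricts to a $p'$-automorphism $\alpha'$ of $X\cap Q$.
By \eqref{e:PQ}, $\alpha'$ lies in $\calp_Q$. This proves (a). By Hypotheses
\ref{h:glue}(iii), $\nu\alpha'\nu^{-1}$ is a $p'$-automorphism in
$\calp_{\nu(Q)}\le\calp$, which proves (b).

\smallskip\noindent\textbf{(c) } Since $\calp=\calp^\flat_R$, the system $\calp$
is generated by $\Inn(R)$ and $\calo$. As $\calo$ is invariant under conjugation
by $R$, the second statement follows. Also, $\cald$ is generated by $\caln$ and
$\calo$, and each morphism in $\caln$ with domain $P$ extends in $\caln$ to
$PT$. So it remains to see that maps of the given form are closed under
composition. This holds by (a), (b), and the identity
\[ (\varepsilon_2\nu_2)(\varepsilon_1\nu_1)
=\varepsilon_2(\nu_2\varepsilon_1\nu_2^{-1})\circ\nu_2\nu_1. \]

\smallskip\noindent\textbf{(d) } This follows from (b) and (c).
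\end{proof}

\begin{Thm}\label{t:glue}
Assume Hypotheses \ref{h:glue}, and set $\cald=\gen{\calp,\caln}$. Then
\begin{enuma}
\item $\cald$ is saturated;
\item $\cale\nsg\cald$, $(\cale R)_\cald=\calp$, and
$\Aut_\cald(T)=\Aut_\cale(T)\Aut_\caln(T)$; and
\item if $N_\calp(T)\le\caln$, then $N_\cald(T)=\caln$.
\end{enuma}
\end{Thm}

\begin{proof}
Fix a $\cald$-conjugacy class of subgroups of $R$. We choose a representative
$P$ in Step 1, and show in Steps 2 and 3 that it is fully automized and
receptive in $\cald$. This proves (a). Parts (b) and (c) are shown in Step 4.

\step1 First choose $P$ in the class so that $Q=PT$ is fully normalized in
$\caln$. Set $\Gamma=\Aut_\caln(Q)$; thus $\Aut_R(Q)\in\sylp\Gamma$. By Lemma
\ref{l:glue}(a,b), $\Gamma$ permutes the classes $[X]$ of subgroups $X$ with
$XT=Q$. Let $\Delta\le\Gamma$ be the stabilizer of $[P]$. After replacing $P$ by
its image under an element of $\Gamma$, we can assume that
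\[ \Delta_R:=\Delta\cap\Aut_R(Q)\in\sylp\Delta. \]
By Lemma \ref{l:glue}(c), each $\calp$-conjugate of $P$ is $R$-conjugate to a
member of $[P]$. So some member of $[P]$ is fully normalized in $\calp$, and we
take $P$ to be this member. This last replacement does not change $Q$ or
$\Delta$.

Define
\[ \theta\colon\Delta\longrightarrow\Aut_\cald(P)/\Aut_\calo(P) \]
by sending $\gamma$ to the class of $\varepsilon\circ\gamma|_P$, for any
$\varepsilon\in\Iso_\calo(\gamma(P),P)$. This class does not depend on
$\varepsilon$. The map $\theta$ is a homomorphism by Lemma \ref{l:glue}(b). It is
onto by Lemma \ref{l:glue}(a,c): if $\varepsilon\circ\nu|_P\in\Aut_\cald(P)$, then
$\nu(P)\in[P]$ and $\nu(Q)=Q$, so $\nu\in\Delta$.

We claim that
\begin{equation}\label{e:theta}
\theta(\Delta_R)=\Aut_R(P)\Aut_\calo(P)/\Aut_\calo(P).
\end{equation}
Each element of $N_R(P)$ induces an element of $\Delta_R$, which gives one
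inclusion. Conversely, if $\gamma\in\Delta_R$, then $\theta(\gamma)$ is
represented by an element of $\Aut_\calp(P)$. Since $P$ is fully automized in
$\calp$,
\[ \Aut_\calp(P)=\Aut_R(P)\,O^p(\Aut_\calp(P))=\Aut_R(P)\Aut_\calo(P), \]
and this gives the other inclusion.

\step2 Since $\theta$ is onto, \eqref{e:theta} shows that the image of
$\Aut_R(P)$ in $\Aut_\cald(P)/\Aut_\calo(P)$ is a Sylow $p$-subgroup. Also,
$\Aut_R(P)\cap\Aut_\calo(P)$ is a Sylow $p$-subgroup of $\Aut_\calo(P)$, because
$\Aut_\calo(P)\nsg\Aut_\calp(P)$ and $P$ is fully automized in $\calp$. Hence $P$
is fully automized in $\cald$.

\step3 Let $\varphi\in\Iso_\cald(P',P)$, and set $X=N_\varphi$ and $Q'=P'T$.
Write $\varphi=\varepsilon\circ\nu|_{P'}$ as in Lemma \ref{l:glue}(c). Then
$\nu\in\Iso_\caln(Q',Q)$ and $\varepsilon\in\Iso_\calo(\nu(P'),P)$.

Each $x\in X$ normalizes $P'$ and $Q'$. The automorphism
$\gamma_x=\nu c_x\nu^{-1}$ of $Q$ normalizes $\nu(P')\in[P]$, and hence lies in
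$\Delta$. As automorphisms of $P$,
\[ \varphi c_x\varphi^{-1}=\varepsilon\gamma_x\varepsilon^{-1}
=\bigl(\varepsilon\circ\gamma_x\varepsilon^{-1}\gamma_x^{-1}\bigr)
\circ\gamma_x|_P, \]
and the map in parentheses is in $\calo$. So $\theta(\gamma_x)$ is the class of
$\varphi c_x\varphi^{-1}\in\Aut_R(P)$. By \eqref{e:theta}, the $p$-group
$\{\gamma_x\mid x\in X\}$ is contained in $\Ker(\theta)\Delta_R$, a group in which
$\Delta_R$ is a Sylow $p$-subgroup. Hence there is $\delta\in\Ker(\theta)$ such
that $\delta\gamma_x\delta^{-1}\in\Aut_R(Q)$ for all $x\in X$. Since $Q$ is
receptive in $\caln$, the isomorphism $\delta\nu$ extends to some
$\bar\nu\in\Hom_\caln(XQ',R)$.

Since $\delta\in\Ker(\theta)$, the restriction $\delta|_P$ is in $\calo$.
Therefore
\[ \delta|_{\nu(P')}=(\delta\varepsilon^{-1}\delta^{-1})\circ\delta|_P\circ
\varepsilon \]
is also in $\calo$, and so is
\[ \psi:=\varphi\circ(\bar\nu|_{P'})^{-1}
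=\varepsilon\circ(\delta|_{\nu(P')})^{-1}\colon\bar\nu(P')\longrightarrow P. \]
In particular, $\psi$ is a morphism in $\calp$. For $x\in X$, we have
$\psi c_{\bar\nu(x)}\psi^{-1}=\varphi c_x\varphi^{-1}\in\Aut_R(P)$, so
$\bar\nu(X)\le N_\psi$. Since $P$ is receptive in $\calp$, $\psi$ extends to some
$\bar\psi\in\Hom_\calp(\bar\nu(X),R)$. Then $\bar\psi\circ\bar\nu|_X$ is a morphism
in $\cald$ that extends $\varphi$. Thus $P$ is receptive in $\cald$.

\step4 The subgroup $T$ is strongly closed in $\calp$ and in $\caln$, and hence
in $\cald$. By Lemma \ref{l:glue}, a morphism in $\cald$ between subgroups of $T$
has the form $\varepsilon\nu=\nu\circ(\nu^{-1}\varepsilon\nu)$, where
$\nu\in\Aut_\caln(T)$, and where $\varepsilon$ and $\nu^{-1}\varepsilon\nu$ are in
$\calp_T=\cale$. This proves the Frattini condition and the formula for
$\Aut_\cald(T)$. The invariance condition now follows from Hypotheses
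\ref{h:glue}(iii) with $Q=T$. The extension condition holds in $\cald$ because it
holds in $\calp$. So $\cale\nsg\cald$, and $(\cale R)_\cald=\calp$ by the
uniqueness in Proposition \ref{p:product}(a).

Finally, an isomorphism in $\cald$ whose domain $Y$ contains $T$ has the form
$\varepsilon\nu$, where $\nu$ is in $\caln$ and $\varepsilon\in\Aut_\calp(\nu(Y))$.
Such an $\varepsilon$ lies in $N_\calp(T)$. So
$N_\cald(T)=\gen{N_\calp(T),\caln}$, which proves (c).
\end{proof}

\section{The normalizer of a saturated subsystem}

\begin{Hyp}\label{h:main}
Let $\cale\le\calf$ be saturated fusion systems over $T\le S$, and let
$\Aut_\cale(T)\le K\le\Aut(\cale)$. Set $\caln=N_\calf^K(T)$.
\end{Hyp}

We do not assume that $T$ is fully $K$-normalized, so $\caln$ need not be
saturated. However, $T\nsg\caln$, and $\Aut_\caln(Q)=A^K(Q)$ whenever
$T\le Q\le N_S^K(T)$. If $\cald\in\NN^K(\cale)$ is over $R$, then
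$R\le N_S^K(T)$ and $N_\cald(T)\le\caln$, and $(\cale Q)_\cald$ is a
$p$-extension of $\cale$ for each $T\le Q\le R$.

We first describe all members of $\NN^K(\cale)$.

\begin{Thm}\label{t:pairs}
Assume Hypotheses \ref{h:main}. Consider the pairs $(\calp,\calm)$, where $\calp$
is a $p$-extension of $\cale$ over some $R\le S$, and $\calm$ is a saturated
fusion system over $R$ such that $N_\calp(T)\le\calm\le\caln$ and
$(\cale,\calp,\calm)$ satisfies Hypotheses \ref{h:glue}. Then
$(\calp,\calm)\mapsto\gen{\calp,\calm}$ is a bijection from the set of these pairs
onto $\NN^K(\cale)$. Its inverse sends a system $\cald$ over $R$ to
$((\cale R)_\cald,N_\cald(T))$.
\end{Thm}

\begin{proof}
By Theorem \ref{t:glue}, $\gen{\calp,\calm}$ lies in $\NN^K(\cale)$, and the pair
is recovered from it as stated. Conversely, let $\cald\in\NN^K(\cale)$ be over
$R$. Then $N_\cald(T)$ is saturated since $T\nsg R$. For $T\le Q\le R$ and
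$\nu\in\Hom_\cald(Q,R)$, we have ${}^\nu\cale=\cale$, and hence
${}^\nu((\cale Q)_\cald)=(\cale\,\nu(Q))_\cald$ by the uniqueness in Proposition
\ref{p:product}(a). So $((\cale R)_\cald,N_\cald(T))$ is one of the given pairs,
and it generates $\cald$ by Proposition \ref{p:product}(b).
\end{proof}

\begin{Lem}\label{l:largest}
Assume Hypotheses \ref{h:main}, and assume that $\cale$ has a largest
$p$-extension $\calp$, over $R$. If $T\le Q\le R$ and
$\nu\in\Hom_\caln(Q,N_S^K(T))$, then $\nu(Q)\le R$ and
${}^\nu(\calp_Q)=\calp_{\nu(Q)}$. In particular, $R$ is strongly closed in
$\caln$.
\end{Lem}

\begin{proof}
Since $\nu|_T\in K\le\Aut(\cale)$, the system ${}^\nu(\calp_Q)$ is a
$p$-extension of $\cale$ over $\nu(Q)$. It is therefore contained in $\calp$. So
$\nu(Q)\le R$, and ${}^\nu(\calp_Q)=\calp_{\nu(Q)}$ by Proposition
\ref{p:product}(a). The last statement follows since each morphism in $\caln$ with
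domain $P\le R$ extends in $\caln$ to $PT\le R$.
\end{proof}

We can now give the general criterion.

\begin{Thm}\label{t:general}
Assume Hypotheses \ref{h:main}. Then $\cale$ has a $K$-normalizer in $\calf$ if
and only if
\begin{enumi}
\item $\cale$ has a largest $p$-extension $\calp$, over $R$ say; and
\item the fusion system
$\caln^\flat_R=\gen{\Inn(R),\ O^p(A^K(Q))\mid T\le Q\le R}$ is saturated.
\end{enumi}
In that case, the $K$-normalizer is $\gen{\calp,\caln^\flat_R}$.
\end{Thm}

\begin{proof}
The description of $\caln^\flat_R$ in (ii) holds by Lemma \ref{l:flat}(b).

Assume (i) and (ii). By Lemmas \ref{l:flat}(b) and \ref{l:largest}, the triple
$(\cale,\calp,\caln^\flat_R)$ satisfies Hypotheses \ref{h:glue}. So
$\cald=\gen{\calp,\caln^\flat_R}$ lies in $\NN^K(\cale)$ by Theorem \ref{t:glue}.
Let $\cald'\in\NN^K(\cale)$ be over $R'$. Then $(\cale R')_{\cald'}\le\calp$ by (i),
and in particular $R'\le R$. Also, $N_{\cald'}(T)$ is a saturated subsystem of
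$\caln$ over $R'$, and hence lies in $\caln^\flat_R$ by Lemma \ref{l:flat}(a). By
Proposition \ref{p:product}(b), $\cald'\le\cald$. Thus $\cald$ is the
$K$-normalizer.

Conversely, let $\cald$ be a $K$-normalizer of $\cale$, over $R$, and set
$\calp=(\cale R)_\cald$. A $p$-extension over $Q$ is contained in $\cald$, and hence
equals $(\cale Q)_\cald=\calp_Q\le\calp$ by Proposition \ref{p:product}(a). This
proves (i).

Now let $T\le Q\le R$, and let $\alpha\in A^K(Q)$ be a $p'$-automorphism. The fusion
system $\calm=\calf_Q(Q\rtimes\gen\alpha)$ is saturated, is contained in $\caln$, and
has $T$ as a normal subgroup. By Lemma \ref{l:largest} and \eqref{e:PQ}, the triple
$(\cale,\calp_Q,\calm)$ satisfies Hypotheses \ref{h:glue}. So
$\gen{\calp_Q,\calm}\in\NN^K(\cale)$ by Theorem \ref{t:glue}, and hence $\alpha$ is a
morphism in $\cald$. This shows that $\caln^\flat_R\le N_\cald(T)$. The opposite
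inclusion holds by Lemma \ref{l:flat}(a). Thus $\caln^\flat_R=N_\cald(T)$ is
saturated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
By Theorem \ref{t:general}, we can assume that $\cale$ has a largest $p$-extension,
over $R$, and must decide when $\caln^\flat_R$ is saturated. The system $\caln$ is
saturated by Proposition \ref{p:puig}(a), and $R$ is strongly closed in $\caln$ by
Lemma \ref{l:largest}. By Proposition \ref{p:sylow} with $W=R$, the system
$\caln^\flat_R$ is saturated if and only if $\Inn(R)$ contains a Sylow $p$-subgroup
of $O^p(A^K(R))$. This holds exactly when $O^p(A^K(R)/\Inn(R))$ has order prime to
$p$; that is, when $A^K(R)/\Inn(R)$ has a normal $p$-complement.
\end{proof}

The other case of Proposition \ref{p:sylow} gives a criterion that applies when $T$
is not fully $K$-normalized.

\begin{Thm}\label{t:W}
Assume Hypotheses \ref{h:main}, and assume that $\cale$ has a largest $p$-extension,
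over $R$. Let $W\ge T$ be strongly closed in $\calf$ and such that $WC_S(W)\le R$.
Then $\cale$ has a $K$-normalizer in $\calf$ if and only if $\Aut_R(W)$ contains a
Sylow $p$-subgroup of $O^p(A^K(W))$.
\end{Thm}

\begin{proof}
Let $\iota$ be as in Proposition \ref{p:puig}(b), and set
$\calm=N_\calf^{\iota K\iota^{-1}}(\iota(T))$. This is a saturated fusion system over
a group that contains $\iota(R)$. For $T\le Q\le R$, we have
$\iota A^K(Q)\iota^{-1}=\Aut_\calm(\iota(Q))$. So
${}^\iota(\caln^\flat_R)=\calm^\flat_{\iota(R)}$ by Lemma \ref{l:flat}(b).

Since $W$ is strongly closed in $\calf$, we have $\iota(W)=W$, and $W$ is strongly
closed in $\calm$. Also, $\iota(C_S(W))\le C_S(W)$, with equality since the orders
agree, so $C_S(W)\le\iota(R)$. By Proposition \ref{p:sylow},
$\calm^\flat_{\iota(R)}$ is saturated if and only if $\Aut_{\iota(R)}(W)$ contains a
Sylow $p$-subgroup of $O^p(\Aut_\calm(W))$. Now conjugate by $\iota^{-1}$ and apply
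Theorem \ref{t:general}.
\end{proof}

Centralizers can be treated in the same way. We say that a subsystem $\calc\le\calf$
over $Y$ \emph{commutes} with $\cale$ if $\calc\le C_\calf(T)$ and
$\cale\le C_\calf(Y)$. For subnormal $\cale$, centralizers were constructed in
\cite{H2}, extending \cite[Chapter 6]{A1}.

\begin{Thm}\label{t:cent}
Let $\cale\le\calf$ be saturated fusion systems over $T\le S$, with $T$ fully
centralized in $\calf$. There is a largest saturated subsystem of $\calf$ that
commutes with $\cale$ if and only if
\begin{enumi}
\item the set $\{Y\le S\mid\cale\le C_\calf(Y)\}$ has a largest member $X$; and
\item $\Aut_{C_\calf(T)}(X)/\Inn(X)$ has a normal $p$-complement.
\end{enumi}
\end{Thm}

\begin{proof}
If $\cale\le C_\calf(Y)$, then $\calf_Y(Y)$ commutes with $\cale$. So (i) is
necessary, and we assume it. The saturated subsystems that commute with $\cale$ are
then exactly the saturated subsystems of $C_\calf(T)$ over subgroups of $X$.

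Let $Y\le X$, and let $\psi\in\Hom_\calf(TY,S)$ be the identity on $T$. Each morphism
in $\cale$ has an extension in $\calf$ that is the identity on $Y$. Conjugating this
extension by $\psi$ gives one that is the identity on $\psi(Y)$. So
$\cale\le C_\calf(\psi(Y))$, and $\psi(Y)\le X$. Thus $X$ is strongly closed in the
saturated fusion system $C_\calf(T)$. The result now follows from Lemma
\ref{l:flat}(a) and Proposition \ref{p:sylow}, with $R=W=X$.
\end{proof}

We finish the section by showing that both conditions in Theorem \ref{ThA} are
needed. In these examples $K=\Aut(\cale)$ and $N_S^K(T)=S$, so $T$ is fully
$K$-normalized.

\begin{Ex}\label{x:i}
Condition (i) can fail, at every prime $p$. Let $\gen a$ be cyclic of prime order
$q\ne p$, and let $V$ be a nontrivial simple $\F_p\gen a$-module. Let
$S=V_1\times V_2\times V_3$ be the product of three copies of $V$, and set
\[ \Gamma=\{(a^i,a^j,a^l)\mid i+j+l\equiv0 \bmod q\},\qquad
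\calf=\calf_S(S\rtimes\Gamma). \]
Set $T=V_1$ and $\cale=\calf_T(T\rtimes\gen a)$. The elements $(a,1,a^{-1})$ and
$(a,a^{-1},1)$ of $\Gamma$ give $p$-extensions $\cale\times\calf_{V_2}(V_2)$ and
$\cale\times\calf_{V_3}(V_3)$. A $p$-extension containing both would be over $S$. In
it, $a$ would extend to some $\gamma\in\Gamma$ with $[S,\gamma]\le\hyp(\cale)=T$.
This forces $\gamma=(a,1,1)$, which is not in $\Gamma$. So $\cale$ has no
normalizer, although it is weakly normal in $\calf$.
\end{Ex}

\begin{Ex}\label{x:ii}
Let $p=2$, and embed $GL_2(5)$ in $L=SL_3(5)$ by
$g\mapsto\operatorname{diag}(g,\det(g)^{-1})$. The group $S_0\cong C_4\wr C_2$ of
monomial $2\times2$ matrices is a Sylow $2$-subgroup of $L$. Taking the product of
the nonzero entries defines a homomorphism from $S_0$ onto $\F_5^\times\cong C_4$,
with kernel $T_0\cong D_8$. The scalar matrix $y=2I$ maps to the involution in
$S_0/T_0$, and $y^2$ generates $Z(T_0)$. The matrix $\operatorname{diag}(2,1)$
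exchanges the two four-subgroups $V_1,V_2$ of $T_0$, so
$\Aut_{S_0}(T_0)=\Aut(T_0)$.

Every four-subgroup of $L$ is conjugate to the diagonal one, so
$\Aut_L(V_i)=\Aut(V_i)$. Hence $\calf_{S_0}(L)$ contains the subsystem
$\cale_0=\gen{\Aut(V_1),\Aut(V_2)}$ over $T_0$. This is the $2$-fusion system of
$A_6$, and $\Aut(\cale_0)=\Aut(T_0)$. For $n=1$ or $3$, set
\[ S=S_0^n,\qquad \calf=\calf_S(L\wr C_n),\qquad T=T_0^n,\qquad \cale=\cale_0^n. \]

We claim that $\cale$ is its own largest $2$-extension. Otherwise, there is a
$2$-extension $\calp$ over a group $R$ with $|R:T|=2$. Then $R=T\gen x$, where
$x=(y^{e_1},\dots,y^{e_n})$ with $e_i\in\{0,1\}$ not all zero. The subgroup $V=V_1^n$
is normal in $R$, hence receptive in $\calp$, and $C_R(V)=V\gen x$. Choose
$\alpha\in\Aut_\cale(V)$ of order $3$ with $C_V(\alpha)=1$. Then $\alpha$ extends to
an automorphism of $V\gen x$. But $x^2\in V$ is the only nontrivial square in
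$V\gen x$, so $\alpha$ fixes it. This is a contradiction.

Thus (i) holds with $R=T$, and $A^K(T)/\Inn(T)\cong C_2\wr C_n$.
\begin{enuma}
\item When $n=3$, this group is $C_2\times A_4$, which has no normal $2$-complement.
So (ii) fails, and $\cale$ has no normalizer.
\item When $n=1$, (ii) holds, and $\cale$ is its own normalizer. The formula in
\cite[\S1.3]{H2} for the normalizer of a subnormal subsystem would instead give a
system over $N_S^K(T)=S>T$.
\end{enuma}
\end{Ex}

\section{Subnormal subsystems and sets of components}

For subnormal subsystems, condition (i) always holds, because of the following
theorem of Henke.

\begin{Prop}[{\cite[\S1.3]{H2}}]\label{p:henke}
Let $\cale$ over $T$ be subnormal in a saturated fusion system $\calf$ over $S$. For
each $T\le Q\le N_S^{\Aut(\cale)}(T)$, there is a unique saturated subsystem
$\cale Q\le\calf$ over $Q$ with $O^p(\cale Q)=O^p(\cale)$. Moreover,
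$\cale\nsg\cale Q$.
\end{Prop}

\begin{Cor}\label{c:subn}
Assume Hypotheses \ref{h:main}, with $\cale$ subnormal in $\calf$. Then $\cale$ has a
largest $p$-extension, over $R=N_S^K(T)$. If $T$ is fully $K$-normalized, then
$\cale$ has a $K$-normalizer.
\end{Cor}

\begin{proof}
Set $\calp=\cale R$. By \eqref{e:PQ},
$\Aut_\calp(T)=O^p(\Aut_\calp(T))\Aut_R(T)\le\Aut_\cale(T)\Aut_R(T)\le K$. So $\calp$
is a $p$-extension. Any $p$-extension is over some $Q\le R$, and equals $\calp_Q$ by
the uniqueness in Proposition \ref{p:henke}. If $T$ is fully $K$-normalized, then
$\caln$ is a saturated fusion system over $R$. Hence $A^K(R)/\Inn(R)$ has order prime
to $p$, and Theorem \ref{ThA} applies.
\end{proof}

For $K=\Aut(\cale)$, this is Henke's normalizer theorem. Other choices of $K$ apply to
subsystems that are not subnormal, such as the one in Example \ref{x:i}.

\begin{Cor}\label{c:weak}
Let $\cale\le\calf$ be saturated fusion systems over $T\le S$. Assume that
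$O^{p'}(\cale)$ is subnormal in $\calf$, and that $T$ is fully
$\Aut(\cale)$-normalized. Then there is a largest saturated subsystem of $\calf$ in
which $\cale$ is weakly normal.
\end{Cor}

\begin{proof}
Set $\cale_0=O^{p'}(\cale)$ and $K=\Aut(\cale)\le\Aut(\cale_0)$. By Corollary
\ref{c:subn}, $\cale_0$ has a $K$-normalizer $\cald$. If $\cale$ is weakly normal in a
saturated subsystem $\cald'\le\calf$, then $\cale_0\nsg\cald'$ by
\cite[Theorem A]{Cr1}, and $\Aut_{\cald'}(T)\le K$. So $\cald'\le\cald$. In
particular, $\cale\le\cald$. Finally, $\cale$ is weakly normal in $\cald$: the
invariance condition holds since $\Aut_\cald(T)\le K$, and strong closure and the
Frattini condition hold since $\cale_0\nsg\cald$.
\end{proof}

We now turn to components, that is, to subnormal quasisimple subsystems. The facts we
need come from \cite[Chapter 9]{A1} and from
\cite[Lemma 3.2, Example 3.7, and Lemma 3.10(a)]{O1}.

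\begin{Prop}\label{p:comp}
Let $\calf$ be a saturated fusion system with components $\calc_1,\dots,\calc_k$ over
$T_1,\dots,T_k$. For $\varnothing\ne I\subseteq\{1,\dots,k\}$, set
$T_I=\gen{T_i\mid i\in I}$, and set $W=T_1\cdots T_k$.
\begin{enuma}
\item The components commute in $\calf$, and their central product $E(\calf)$ is normal
in $\calf$. For each $I$, the central product $\calc_I$ over $T_I$ is normal in
$E(\calf)$, and $\calc_i\nsg\calc_I$ for $i\in I$.
\item The group $\Aut_\calf(W)$ permutes the $T_i$ and the $\calc_i$, via a
homomorphism $\chi\colon\Aut_\calf(W)\to\Sigma_k$. An element $\alpha$ normalizes $T_I$
if and only if $\chi(\alpha)(I)=I$.
\item If $\chi(\alpha)(I)=I$ for all $\alpha\in\Aut_\calf(W)$, then
$\calc_I\nsg\calf$.
\end{enuma}
\end{Prop}

\begin{proof}[Proof of Theorem \ref{ThB}]
We use the notation of Proposition \ref{p:comp}. Let $J$ be the union of the members of
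$\scrj$, and set
\[ \cale=\calc_J,\qquad T=T_J,\qquad
K=\{\alpha\in\Aut(\cale)\mid\alpha(T_I)=T_I\text{ for all }I\in\scrj\}. \]
Then $\cale$ is subnormal in $\calf$, and $\Aut_\cale(T)\le K$.

\step1 We show that a saturated subsystem $\cald\le\calf$ lies in $\NN^K(\cale)$ if and
only if $\calc_I\nsg\cald$ for all $I\in\scrj$. Under either assumption, the $\calc_j$
for $j\in J$ are subnormal in $\cald$, and hence are components of $\cald$. So they
commute in $\cald$. Their central products are the same whether formed in $\cald$ or in
$\calf$, since they are generated by products of morphisms in the factors. Let
$W_\cald$ be the $p$-group over which $E(\cald)$ is defined. We apply Proposition
\ref{p:comp} to $\cald$.

If $\calc_I\nsg\cald$ for all $I\in\scrj$, then each $T_I$ is strongly closed in
$\cald$. So $\Aut_\cald(W_\cald)$ stabilizes each $I\in\scrj$, and hence stabilizes $J$.
Thus $\cale\nsg\cald$ and $\Aut_\cald(T)\le K$. Conversely, if $\cald\in\NN^K(\cale)$,
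then each element of $\Aut_\cald(W_\cald)$ restricts to an element of $K$, and so
stabilizes each $I\in\scrj$. Thus $\calc_I\nsg\cald$ for all $I\in\scrj$.

\step2 It remains to decide when $\cale$ has a $K$-normalizer. Set $A=A^K(W)$. By
Proposition \ref{p:comp}(b), $A=\chi^{-1}(H)$. By Corollary \ref{c:subn}, $\cale$ has a
largest $p$-extension, over
\[ R=N_S^K(T)=\{x\in S\mid c_x|_W\in A\}\ge WC_S(W). \]
The subgroup $W$ is strongly closed in $\calf$ and contains $T$. So by Theorem
\ref{t:W}, a $K$-normalizer exists if and only if
\begin{equation}\label{e:comp}
\Aut_S(W)\cap O^p(A)\in\sylp{O^p(A)}.
\end{equation}

Since $\chi(O^p(A))=O^p(H)$ and $\chi(\Aut_S(W))=U$, condition \eqref{e:comp} implies
that $U\cap O^p(H)\in\sylp{O^p(H)}$. Conversely, assume the latter, and set
$A_1=\chi^{-1}(O^p(H))$. Then $\chi$ maps $\Aut_S(W)\cap A_1$ onto $U\cap O^p(H)$. The
kernel of this map is $\Aut_S(W)\cap\Ker(\chi)$, which is a Sylow $p$-subgroup of
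$\Ker(\chi)$ because $\Aut_S(W)\in\sylp{\Aut_\calf(W)}$. Hence
$\Aut_S(W)\cap A_1\in\sylp{A_1}$. Since $O^p(A)\nsg A_1$, this gives \eqref{e:comp}.
\end{proof}

Our last example shows that a component which is not fully normalized may or may not
have a normalizer.

\begin{Ex}\label{x:wreath}
Let $\calf$ be the $2$-fusion system of $A_6\wr\Sigma_k$. Its components are $k$ copies
of the $2$-fusion system of $A_6$, and $G=\Sigma_k$. Take $\scrj=\{\{1\}\}$, so that $H$
is the stabilizer of the point $1$. In both cases below, $T_1$ is not fully normalized,
since it is not normal in $S$ but is $\calf$-conjugate to $T_k\nsg S$.
\begin{enuma}
\item Let $k=3$ and $U=\gen{(1\,2)}$. Then $H=\gen{(2\,3)}$ and $O^2(H)=1$, so $\calc_1$
has a normalizer. It is not given by the definitions in \cite{O1} or \cite{H2}. Those
give a system over $N_S(T_1)=W$ which contains the outer automorphism of order $2$
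exchanging $T_2$ and $T_3$, and which is therefore not saturated.
\item Let $k=5$ and $U=\gen{(1\,2),(1\,3)(2\,4)}$. Then $O^2(H)\cong A_4$ and
$U\cap O^2(H)=1$, so $\calc_1$ has no normalizer.
\end{enuma}
\end{Ex}

\begin{thebibliography}{AKO}

\bibitem[A1]{A1} M. Aschbacher, \emph{The generalized Fitting subsystem of a fusion
system}, Mem. Amer. Math. Soc. 209 (2011), no. 986.

\bibitem[A2]{A2} M. Aschbacher, \emph{On fusion systems of component type}, Mem. Amer.
Math. Soc. 257 (2019), no. 1236.

\bibitem[AKO]{AKO} M. Aschbacher, R. Kessar, and B. Oliver, \emph{Fusion systems in
algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge Univ. Press
(2011).

\bibitem[CH]{CH} A. Chermak and E. Henke, \emph{Fusion systems and localities -- a
dictionary}, arXiv:1706.05343.

\bibitem[Cr1]{Cr1} D. Craven, \emph{Normal subsystems of fusion systems}, J. London
Math. Soc. 84 (2011), 137--158.

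\bibitem[Cr2]{Cr2} D. Craven, \emph{The theory of fusion systems}, Cambridge Univ. Press
(2011).

\bibitem[H1]{H1} E. Henke, \emph{Products in fusion systems}, J. Algebra 376 (2013),
300--319.

\bibitem[H2]{H2} E. Henke, \emph{Normalizers and centralizers of subnormal subsystems of
fusion systems}, arXiv:2109.14038.

\bibitem[H3]{H3} E. Henke, \emph{Some products in fusion systems and localities},
arXiv:2107.00301.

\bibitem[O1]{O1} B. Oliver, \emph{Normalizers of sets of components in fusion systems},
Publ. Mat. 67 (2023), 795--818.

\bibitem[O2]{O2} B. Oliver, \emph{A Krull-Remak-Schmidt theorem for fusion systems},
arXiv:2103.11158.

\bibitem[PRS]{PRS} S. Park, K. Ragnarsson, and R. Stancu, \emph{On the composition
product of saturated fusion systems}, arXiv:1102.5280.

\end{thebibliography}

\end{document}
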